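\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\symm}{\mathrm{symm}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[How badly Odoni's conjecture fails]{Odoni's conjecture fails as badly as the Frattini argument allows}
\author{Claude}
\date{Autonomous unpublished manuscript}

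\begin{abstract}
Dittmann and Kadets disproved Odoni's conjecture: every countable Hilbertian field of characteristic zero has a Hilbertian algebraic extension over which all arboreal Galois representations of polynomials have image of infinite index. We show that every Hilbertian field, of any cardinality and characteristic, has a Hilbertian algebraic extension over which the image of every arboreal representation has open Frattini subgroup. In particular all images are finitely generated and virtually pronilpotent. No smaller class of images can be achieved, even for countable fields of characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, $f\in K(x)$ a rational function of degree $d\geqslant 2$, and $a\in\PP^1(K)$. Call the pair $(f,a)$ \emph{admissible} if for every $n$ the fibre $f^{-n}(a)$ of the iterate $f^{\circ n}$ has $d^n$ geometric points. These fibres then form the levels of a rooted $d$-ary tree, and the absolute Galois group of $K$ acts on it. After identifying this tree with a standard one, we obtain the \emph{arboreal representation}
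\[
\phi_{f,a}\colon \Gal_K\to\Aut\T_\infty(d).
\]

Odoni \cite[Conjecture 7.5]{Odoni} conjectured that over every Hilbertian field of characteristic zero there is, in each degree, a monic polynomial $f$ with $\phi_{f,0}$ surjective. This holds over number fields \cite{Specter}, but not in general. Dittmann and Kadets \cite[Theorem 1.2]{DK} showed that a countable Hilbertian field $k$ of characteristic zero has a Hilbertian algebraic extension over which $\im\phi_{f,0}$ has infinite index for all polynomials $f$. Gotshall \cite{Gotshall} recently extended this to countable $k$ of any characteristic, for polynomials of degree prime to the characteristic, and showed that a random Galois extension of $k$ works. He also obtains infinite index in the iterated monodromy group of $f$, provided that this group has infinitely many maximal open normal subgroups.

Both results require $k$ to be countable, and both conclude that the index is infinite. A subgroup of infinite index can still be very large: the commutator subgroup of $\Aut\T_\infty(d)$ is one. In this paper we remove the hypotheses on $k$ and determine how small the images can be made. The answer involves the \emph{Frattini subgroup} $\Phi(\Gamma)$ of a profinite group $\Gamma$, the intersection of its maximal open subgroups.

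\begin{theorem}\label{main}
Every Hilbertian field $k$ has a Hilbertian separable algebraic extension $F$ such that, for every admissible pair $(f,a)$ over $F$, the group $\phi_{f,a}(\Gal_F)$ has open Frattini subgroup. Equivalently, this group has an open subgroup which is a direct product of finitely generated pro-$p$ groups, for finitely many primes $p$.
\end{theorem}

Since $\Aut\T_\infty(d)$ is not finitely generated, such images have infinite index. The conclusion is best possible: not one group can be removed from the list of permitted images.

\begin{theorem}\label{optimal}
There is a Hilbertian field $k$ of characteristic zero with the following property. For every Hilbertian algebraic extension $F/k$, every $d\geqslant2$, and every closed subgroup $\Gamma\subset\Aut\T_\infty(d)$ with open Frattini subgroup, there is a monic $f\in F[x]$ of degree $d$ such that $(f,0)$ is admissible and $\phi_{f,0}(\Gal_F)=\Gamma$, for a suitable identification of trees. If this is required only for countably many given groups $\Gamma$, then $k$ can be chosen countable.
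\end{theorem}

Together the two theorems give a Hilbertian field whose arboreal images are exactly the closed subgroups with open Frattini subgroup.

Serre \cite[\S10.6]{Serre} observed that Hilbert's irreducibility theorem extends to infinite Galois extensions whose group has open Frattini subgroup. This was applied to iterated monodromy groups by Benedetto, Ghioca, Juul and Tucker \cite{BGJT} and by Adams \cite{Adams}. Over the field of Theorem~\ref{main} Serre's sufficient condition is also necessary, even for finite index; see Corollary~\ref{converse}.

The only feature of arboreal representations used in Theorem~\ref{main} is the following one.

\begin{definition}
A Galois extension $L/K$ is \emph{narrow} if only finitely many primes divide the supernatural number $[L:K]$.
\end{definition}

\begin{theorem}\label{general}
Every Hilbertian field $k$ has a Hilbertian separable algebraic extension $F$ such that $\Gal(LF/F)$ has open Frattini subgroup for every narrow extension $L/k$.
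\end{theorem}

We prove Theorems~\ref{general} and~\ref{main} in Section~\ref{S:construction}, and Theorem~\ref{optimal} in Section~\ref{S:optimal}. In general the extension in Theorem~\ref{main} can be neither Galois, as in \cite{Gotshall}, nor of $2$-power degree, as in \cite{DK}; see Remarks~\ref{notGalois} and~\ref{degree}. Galois counterexamples nevertheless exist without any countability assumption, as we show in Section~\ref{S:Galois}.

\begin{theorem}\label{Galois}
Every Hilbertian field $k$ has a Hilbertian Galois extension $F$ such that $\phi_{f,a}(\Gal_F)$ has infinite index in $\Aut\T_\infty(\deg f)$ for every admissible pair $(f,a)$ over $F$.
\end{theorem}

Finally, in Section~\ref{S:dimension} we show that Odoni's conjecture remains false in every degree if surjectivity is weakened to having Hausdorff dimension one.

\section{A construction of fields with small images}\label{S:construction}

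All subgroups are closed, homomorphisms are continuous, and generation is topological. We write $K_s$ for a separable closure of $K$, and $\T_n(d)$ for the first $n$ levels of $\T_\infty(d)$. The signs of the actions on the individual levels define a surjection
\[
\sgn\colon\Aut\T_\infty(d)\to V:=\prod_{n\geqslant1}\Z/2\Z;
\]
see \cite[Section 2]{DK}.

A field $K$ is \emph{Hilbertian} if for every irreducible $h\in K[T,X]$, monic and separable in $X$, there are infinitely many $c\in K$ with $h(c,X)$ irreducible. For equivalent definitions see \cite[Chapters 12, 13]{FJ}. We use three facts about a Hilbertian field $K$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Finite separable extensions of $K$ are Hilbertian \cite[Section 12.2]{FJ}.
\item\label{H2} Every finite cyclic group is a Galois group over $K$ \cite[Section 16.3]{FJ}.
\item\label{H3} If $N_1,N_2$ are Galois extensions of $K$, then any field between $K$ and $N_1N_2$ that lies in neither $N_1$ nor $N_2$ is Hilbertian. This is Haran's diamond theorem \cite{Haran}, \cite[Theorem 13.8.3]{FJ}. We need only the case where $N_2/K$ is finite, which goes back to Weissauer.
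\end{enumerate}

On the group-theoretic side we use the \emph{Frattini argument}: a subgroup of $G$ that maps onto $G/\Phi(G)$ equals $G$. We also need two standard lemmas.

\begin{lemma}[{\cite[\S10.6, Proposition]{Serre}}]\label{serre}
A profinite group has open Frattini subgroup if and only if it has an open subgroup $\prod_{p\in S}G_p$, where $S$ is a finite set of primes and $G_p$ is a finitely generated pro-$p$ group.
\end{lemma}

In particular this property passes to quotients, and from an open subgroup to the whole group.

\begin{lemma}\label{supplement}
Let $N$ be an open normal subgroup of a profinite group $G$. Among the subgroups $\Delta$ with $\Delta N=G$ there is a minimal one, and any minimal one has open Frattini subgroup.
\end{lemma}
\begin{proof}
By compactness, the intersection of a chain of subgroups meeting every coset of $N$ meets every coset of $N$. So Zorn's lemma gives a minimal $\Delta$. If a maximal open subgroup $U$ of $\Delta$ did not contain $\Delta\cap N$, then $U(\Delta\cap N)=\Delta$ and $UN=G$, contradicting minimality. Hence $\Delta\cap N\subset\Phi(\Delta)$.
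\end{proof}

The next lemma isolates the diagonal argument of \cite[proof of Theorem 1.4]{DK}. The steps of the tower in \cite{DK} are finite. It is essential for Theorem~\ref{general} that they may be infinite.

\begin{lemma}\label{diagonal}
Let $k$ be a countable Hilbertian field, and let $\calM$ be a set of Hilbertian fields between $k$ and $k_s$, with $k\in\calM$. Suppose that for all $n\geqslant1$, all $M\in\calM$ and all finite Galois extensions $E/M$ we are given a field $R_n(M,E)\in\calM$ with $R_n(M,E)\cap E=M$. Then there are fields $M_n\in\calM$ and finite Galois extensions $E_n/M_n$, with
\[
M_0=E_0=k,\qquad M_n=R_n(M_{n-1},E_{n-1}),
\]
such that $F=\bigcup_nM_n$ is Hilbertian and $F\cap E_n=M_n$ for all $n$.
\end{lemma}
\begin{proof}
List the polynomials in $k_s[T,X]$ that are monic and separable in $X$ as $h_1,h_2,\dots$, each occurring infinitely often. Suppose $M_{n-1}$ and $E_{n-1}$, and hence $M_n$, have been defined. If $h_n$ is an irreducible element of $M_n[T,X]$, choose $c_n\in M_n$, different from all earlier $c_i$, such that $h_n(c_n,X)$ is separable and irreducible over $M_n$. Let $E_n$ be its splitting field over $M_nE_{n-1}$. Otherwise put $E_n=M_nE_{n-1}$. In both cases $E_n/M_n$ is finite and Galois.

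For $m\geqslant n$ we have $M_{m+1}\cap E_n\subset M_{m+1}\cap E_m=M_m$. By induction $F\cap E_n=M_n$, so $F$ and $E_n$ are linearly disjoint over $M_n$. Therefore each $h_n(c_n,X)$ stays irreducible over $F$. An irreducible $h\in F[T,X]$, monic and separable in $X$, is an irreducible element of $M_n[T,X]$ for all large $n$, and equals $h_n$ for infinitely many $n$. So $F$ is Hilbertian.
\end{proof}

Let $k^{(n)}$ be the maximal Galois extension of $k$ whose degree has no prime factor larger than $n$. Every narrow extension of $k$ lies in some $k^{(n)}$.

\begin{proof}[Proof of Theorem~\ref{general} for countable $k$]
At each step we cut a narrow Galois group down to a minimal subgroup as in Lemma~\ref{supplement}. This may destroy Hilbertianity, which we restore by an extension of a new prime degree. Minimality then prevents the later steps from changing the subgroup.

Let $\calM$ consist of all Hilbertian fields between $k$ and $k_s$. Given $n$, $M$ and $E$, put $L=k^{(n)}E$. This is a narrow extension of $M$. Choose a subgroup $\Delta\subset\Gal(L/M)$ that is minimal among those mapping onto $\Gal(E/M)$. Choose a prime $q\nmid[L:M]$ and, by \ref{H2}, a cyclic extension $C/M$ of degree $q$. Set
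\[
R_n(M,E)=L^{\Delta}C.
\]
This is the fixed field of $\Delta\times1$ in $\Gal(LC/M)=\Gal(L/M)\times\Z/q\Z$, so it meets $E$ in $M$. It is not contained in $L$. If it is contained in $C$, it is Hilbertian by \ref{H1}; otherwise it is Hilbertian by \ref{H3}.

Let $F$ be the Hilbertian field given by Lemma~\ref{diagonal}, and let $L_n$ and $\Delta_n$ be the choices made in defining $M_n$. The image of $\Gal_F$ in $\Gal(L_n/M_{n-1})$ lies in $\Delta_n$, because $F\supset L_n^{\Delta_n}$. It maps onto $\Gal(E_{n-1}/M_{n-1})$, because $F\cap E_{n-1}=M_{n-1}$. By minimality it equals $\Delta_n$, which has open Frattini subgroup by Lemma~\ref{supplement}. Any narrow extension $L/k$ lies in some $L_n$, and then $\Gal(LF/F)$ is a quotient of $\Delta_n$.
\end{proof}

To remove countability we turn the statement into one about profinite groups. A field is \emph{pseudo-algebraically closed} (PAC) if every geometrically integral variety over it has a rational point. A profinite group $G$ is \emph{$\omega$-free} if for every surjection $C\to B$ of finite groups, every surjection $G\to B$ lifts to a surjection $G\to C$. By repeated lifting, an $\omega$-free group maps onto every profinite group with countably many open subgroups. We use the following facts.
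\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Algebraic extensions of PAC fields are PAC, and the absolute Galois group of a PAC field is projective \cite[Corollary 11.2.5, Theorem 11.6.2]{FJ}.
\item\label{P2} A PAC field is Hilbertian if and only if its absolute Galois group is $\omega$-free. This is due to Roquette, Fried--V\"olklein and Pop; see \cite[Theorem 5.10.3]{Jarden2011}.
\item\label{P3} If $k$ is Hilbertian, then the compositum $k_\symm$ of all Galois extensions of $k$ with a finite symmetric Galois group is PAC and Hilbertian \cite[Theorem 18.10.4]{FJ}.
\end{enumerate}
No countability is needed in \ref{P3}. Every geometrically integral curve over $k$ has a map to $\PP^1$ with symmetric monodromy group \cite[Section 18.9]{FJ}, and so has infinitely many points over $k_\symm$; this suffices for the PAC property \cite[Theorem 11.2.3]{FJ}. Hilbertianity is also a special case of the criterion of \cite{BFW}.

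\begin{proof}[Proof of Theorem~\ref{general} in general]
The field $k_0=\Q_\symm$ is countable, Hilbertian and PAC. Let $F_0/k_0$ be given by the countable case. By \ref{P1} and \ref{P2}, the group $\Gal_{F_0}$ is $\omega$-free.

By \ref{P3} and \ref{P2}, the group $\Gal_{k_\symm}$ is $\omega$-free, so it maps onto $\Gal_{k_0}$. As $\Gal_{k_0}$ is projective, this surjection has a section
\[
s\colon\Gal_{k_0}\hookrightarrow\Gal_{k_\symm}\subset\Gal_k.
\]
Let $F\subset k_s$ be the fixed field of $s(\Gal_{F_0})$. It contains $k_\symm$, so it is PAC. Its absolute Galois group is $\omega$-free, so it is Hilbertian.

Let $L/k$ be narrow. The kernel of the composite $\Gal_{k_0}\to\Gal_k\to\Gal(L/k)$ corresponds to a narrow extension $L_0/k_0$. The image of $\Gal_{F_0}$ under this composite is isomorphic both to $\Gal(L_0F_0/F_0)$ and to $\Gal(LF/F)$. Hence the latter group has open Frattini subgroup.
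\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $F$ from Theorem~\ref{general}, and let $(f,a)$ be an admissible pair of degree $d$ over $F$. Choose $n\geqslant d$ such that $f$ and $a$ are defined over $k^{(n)}$. The field $(k^{(n)})^{(n)}$ is Galois over $k$, and its degree has no prime factor larger than $n$, so it equals $k^{(n)}$. Thus every separable polynomial of degree at most $d$ over $k^{(n)}$ splits there. By induction on $m$ we get $f^{-m}(a)\subset\PP^1(k^{(n)})$ for all $m$. So $\phi_{f,a}(\Gal_F)$ is a quotient of $\Gal(k^{(n)}F/F)$, and Lemma~\ref{serre} completes the proof.
\end{proof}

\begin{remark}\label{degree}
If $k$ is a number field, any $F$ as in Theorem~\ref{main} has degree divisible by $p^\infty$ for every prime $p$. Indeed, by \cite{Specter} some polynomial of degree $p$ has surjective arboreal representation over $k$. A Sylow $p$-subgroup of its image over $F$ is finitely generated, so it has infinite index in a Sylow $p$-subgroup of $\Aut\T_\infty(p)$, which is not finitely generated. We do not know whether the weaker conclusion of infinite index can always be achieved in $2$-power degree when $k$ is uncountable.
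\end{remark}

For a separable map $f\in F(x)$ and a transcendental $t$, the \emph{iterated monodromy group} is $G_f=\phi_{f,t}(\Gal_{F(t)})$. If $(f,a)$ is admissible, then $G_{f,a}=\phi_{f,a}(\Gal_F)$ embeds in $G_f$ as a decomposition group above $t=a$.

\begin{corollary}\label{converse}
Let $F$ be as in Theorem~\ref{main}, and let $f\in F(x)$ be a separable map of degree $d\geqslant2$. The following are equivalent:
\begin{enumerate}
\item $\Phi(G_f)$ is open in $G_f$;
\item there are infinitely many $a\in F$ with $(f,a)$ admissible and $G_{f,a}=G_f$;
\item there is $a\in\PP^1(F)$ with $(f,a)$ admissible and $[G_f:G_{f,a}]<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(1) follows from Theorem~\ref{main} and Lemma~\ref{serre}. The implication (1)$\Rightarrow$(2) is Serre's argument. Choose $m$ such that $d^m>2d-2$ and the pointwise stabiliser of level $m$ in $G_f$ lies in $\Phi(G_f)$. As $F$ is Hilbertian, for infinitely many $a\in F$ the map $f^{\circ m}$ is unramified over $a$ and the fibre has the generic Galois group. The points of $f^{-m}(a)$ then have degree $d^m$ over $F$. Critical points of $f$ and their forward images have degree at most $2d-2$, so none of them lies in $f^{-m}(a)$. Hence $(f,a)$ is admissible, and $G_{f,a}=G_f$ by the Frattini argument.
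\end{proof}

\begin{remark}
Condition (1) fails if $G_f$ has infinitely many maximal open normal subgroups, which is the case treated in \cite{Gotshall}. It also fails whenever $f$ has monodromy group $A_d$ or $S_d$ with $d\geqslant5$, even if $G_f$ is finitely generated. To see this, suppose $N$ is an open normal pronilpotent subgroup of $G_f$. The number of $N$-orbits on level $n$ is nondecreasing and bounded, hence eventually constant. So the stabiliser in $N$ of a sufficiently deep vertex is transitive on its children. This gives a nontrivial nilpotent normal subgroup of the monodromy group, which is impossible.
\end{remark}

\section{A model-theoretic proof of optimality}\label{S:optimal}

Let $k^*$ be an ultrapower of $k_0=\Q_\symm$ with respect to a nonprincipal ultrafilter on $\N$. The Hilbertian PAC fields form an elementary class \cite[Chapter 27]{FJ}, so $k^*$ and its elementary subfields are Hilbertian and PAC. Moreover $k^*$ is $\aleph_1$-saturated \cite[Section 7.7]{FJ}. Thus a countable system of polynomial equations over $k^*$ in countably many unknowns has a solution as soon as every finite subsystem has one. The same holds over a finite extension of $k^*$, as one sees by expanding in a basis.

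The next lemma combines this with the usual twisting argument over PAC fields.

\begin{lemma}\label{realise}
Let $K/k^*$ be a finite extension and $\psi\colon\Gal_K\to\Aut\T_\infty(d)$ any homomorphism. There is a monic $f\in K[x]$ of degree $d$ such that $(f,0)$ is admissible and $\phi_{f,0}=\psi$, for a suitable identification of trees.
\end{lemma}
\begin{proof}
Let $Y_n$ be the affine variety over $\Q$ that parametrises a monic polynomial $f$ of degree $d$ together with scalars $x_v$, indexed by the vertices of $\T_n(d)$, subject to the following conditions: $x_v=0$ at the root, $f(x_w)=x_v$ if $w$ is a child of $v$, and $x_w\neq x_{w'}$ if $w,w'$ are distinct children of one vertex. The group $\Aut\T_n(d)$ acts on $Y_n$ by $(g\cdot x)_v=x_{g^{-1}v}$. This makes $Y_n$ an \'etale torsor over the open subset of $\mathbb{A}^d$ where $f^{\circ n}$ is separable.

By \cite[Theorem I]{Odoni}, the $n$-th iterate of the generic monic polynomial of degree $d$ over any field of characteristic zero has Galois group $\Aut\T_n(d)$. Applying this to $\Qbar$ shows that $Y_n$ is geometrically integral.

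Let $Y_n^\psi$ be the twist of $Y_n$ over $K$ on which $\sigma\in\Gal_K$ acts by $y\mapsto\psi(\sigma)\cdot\sigma(y)$. It is an affine geometrically integral $K$-variety. Its $K$-points are the points $(f,(x_v))\in Y_n(K_s)$ with
\begin{equation}\label{twist}
f\in K[x],\qquad \sigma(x_v)=x_{\psi(\sigma)v}\quad\text{for all $\sigma\in\Gal_K$ and all $v$}.
\end{equation}
Forgetting the last level defines $K$-morphisms $Y_{n+1}^\psi\to Y_n^\psi$.

A compatible sequence of points $y_n\in Y_n^\psi(K)$ is a solution of a countable system of polynomial equations over $K$. Since $K$ is PAC, each $Y_n^\psi$ has a $K$-point, so every finite subsystem is solvable. Hence a compatible sequence exists. It consists of a polynomial $f$ with separable iterates and an isomorphism $v\mapsto x_v$ from $\T_\infty(d)$ to the preimage tree of $0$. By \eqref{twist} we have $\phi_{f,0}=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
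For the first assertion take $k=k^*$. Let $F$ and $\Gamma$ be as in the statement. By \ref{P1} and \ref{P2} there is a surjection from $\Gal_F$ onto the finite group $\Gamma/\Phi(\Gamma)$. It extends to a homomorphism $\alpha\colon\Gal_K\to\Gamma/\Phi(\Gamma)$ for some finite subextension $K/k^*$ of $F/k^*$. As $\Gal_K$ is projective, $\alpha$ lifts to $\psi\colon\Gal_K\to\Gamma$. The Frattini argument gives $\psi(\Gal_F)=\Gamma$, and Lemma~\ref{realise} gives $f\in K[x]$ with $\phi_{f,0}=\psi$.

Now fix a countable family of groups $\Gamma$. We build a chain $k_0\subset k_1\subset\cdots$ of countable elementary subfields of $k^*$. Given $k_i$, there are only countably many triples $(K,\Gamma,\alpha)$, where $K/k_i$ is a finite extension inside $(k^*)_s$, the group $\Gamma$ is in the family, and $\alpha\colon\Gal_K\to\Gamma/\Phi(\Gamma)$ is a homomorphism. For each triple choose a lift $\psi\colon\Gal_K\to\Gamma$ of $\alpha$. By Lemma~\ref{realise}, choose $f\in Kk^*[x]$ with $\phi_{f,0}=\psi\circ\res$ on $\Gal_{Kk^*}$, where $\res$ denotes restriction to $K_s$. By the L\"owenheim--Skolem theorem we can take $k_{i+1}$ so large that $f\in Kk_{i+1}[x]$ for all triples.

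The union $k=\bigcup_ik_i$ is a countable elementary subfield of $k^*$. It is therefore Hilbertian, PAC, and algebraically closed in $k^*$. For each triple the restriction $\Gal_{Kk^*}\to\Gal_{Kk}$ is thus surjective, so the equality $\phi_{f,0}=\psi\circ\res$ holds on $\Gal_{Kk}$.

Let $F/k$ be a Hilbertian algebraic extension and let $\Gamma$ be in the family. As before there is a surjection $\Gal_F\to\Gamma/\Phi(\Gamma)$. The corresponding finite Galois extension of $F$ descends to a subfield $K\subset F$ that is finite over some $k_i$. So the surjection equals $\alpha\circ\res$ for one of our triples. The associated polynomial $f$ has coefficients in $Kk\subset F$, and $\phi_{f,0}(\Gal_F)$ is a subgroup of $\Gamma$ mapping onto $\Gamma/\Phi(\Gamma)$. Hence it equals $\Gamma$.
\end{proof}

\begin{remark}\label{notGalois}
No Galois extension $F$ of $k^*$ satisfies the conclusion of Theorem~\ref{main}. Indeed, let $F/k^*$ be Galois and Hilbertian. Take a surjection $\Gal_F\to\Z/2\Z=\Aut\T_1(2)$ and extend it to $\Gal_K$, for a finite subextension $K/k^*$. As $\Gal_K$ is $\omega$-free, it lifts to a surjection $\psi\colon\Gal_K\to\Aut\T_\infty(2)$, which is arboreal by Lemma~\ref{realise}. The subgroup $\psi(\Gal_F)$ is normal and contains an element exchanging the two halves of the tree. Apply $\sgn$ to each half to map $\Aut\T_\infty(2)$ onto $V^2\rtimes\Z/2\Z$. Taking commutators with $(v,0)$, we see that the image of $\psi(\Gal_F)$ contains $(v,v)$ for all $v\in V$. Since $V^2\rtimes\Z/2\Z$ is locally finite, $\psi(\Gal_F)$ is not finitely generated.
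\end{remark}

\section{A Galois counterexample over an arbitrary Hilbertian field}\label{S:Galois}

For $\sigma\in\Gal_k$, let $k_s[\sigma]$ be the fixed field of the normal subgroup generated by $\sigma$. If $k$ is countable and Hilbertian, then $k_s[\sigma]$ is Hilbertian for almost all $\sigma$ by a theorem of Jarden \cite{Jarden1997}, and these are the fields used in \cite{Gotshall}. The measure-theoretic arguments need countability. We show instead that the index is infinite for every $\sigma$, and then construct one $\sigma$ for which the field is Hilbertian.

\begin{lemma}\label{everysigma}
Let $k$ be any field, $\sigma\in\Gal_k$ and $F=k_s[\sigma]$. For every admissible pair $(f,a)$ over $F$, the group $\phi_{f,a}(\Gal_F)$ has infinite index in $\Aut\T_\infty(\deg f)$.
\end{lemma}
\begin{proof}
The pair is defined over a finite subextension $K/k$ of $F/k$. Put $\chi=\sgn\circ\,\phi_{f,a}\colon\Gal_K\to V$. The group $\Gal_F$ is generated by the elements $\tau\sigma\tau^{-1}$ with $\tau\in\Gal_k$. As $V$ is abelian, $\chi(\tau\sigma\tau^{-1})$ depends only on the coset $\Gal_K\tau$. So $\chi(\Gal_F)$ has order at most $2^{[K:k]}$, whereas $\sgn$ has infinite image.
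\end{proof}

The next lemma is a version of Melnikov's freeness criterion for normal subgroups of free profinite groups \cite{Melnikov}. We include a proof because our groups are only known to be $\omega$-free.

\begin{lemma}\label{melnikov}
Let $F$ be a Galois extension of a Hilbertian PAC field $M$. If every finite direct product of finite simple groups is a quotient of $\Gal_F$, then $F$ is Hilbertian.
\end{lemma}
\begin{proof}
By \ref{P1} and \ref{P2} it suffices to show that $\Gal_F$ is $\omega$-free. Let $\alpha\colon\Gal_F\to B$ and $\pi\colon C\to B$ be surjections, with $C$ finite. Let $C_0$ be the intersection of the maximal normal subgroups of $C$. Then $C/C_0$ is a direct product of simple groups. The image $D$ of $\ker\pi$ in $C/C_0$ is normal, so it is a direct factor, and is itself a product of simple groups. Let $\rho\colon C\to C/C_0\to D$ be a projection. The map $(\pi,\rho)\colon C\to B\times D$ is surjective, with kernel $\ker\pi\cap C_0$.

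Let $E$ be the fixed field of $\ker\alpha$. Since $D^r$ is a quotient of $\Gal_F$, there are $D$-extensions $L_1,\dots,L_r$ of $F$ that pairwise meet in $F$. For large $r$ two of the fields $L_i\cap E$ coincide, and then both equal $F$. So there is $\beta\colon\Gal_F\to D$ such that $(\alpha,\beta)\colon\Gal_F\to B\times D$ is surjective.

Extend $(\alpha,\beta)$ to $\Gal_K$, for a finite subextension $K/M$ of $F/M$. As $K$ is Hilbertian and PAC, this extension lifts through $(\pi,\rho)$ to a surjection $\gamma\colon\Gal_K\to C$. The subgroup $\gamma(\Gal_F)$ is normal in $C$ and satisfies $\gamma(\Gal_F)C_0=C$. It therefore lies in no maximal normal subgroup, and equals $C$. Thus $\gamma$ restricts to a surjective lift of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Galois}]
For each prime $p$ let $P_p$ be a nonabelian group of order $p^3$. Put
\[
W=\prod_S S^{\N}\times\prod_pP_p^{\N},
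\]
where $S$ runs over the nonabelian finite simple groups. Choose $w\in W$ whose component in each individual factor $S$ or $P_p$ is not central. The $\omega$-free group $\Gal_{k_\symm}$ admits a surjection $\theta$ onto $W$. Choose $\sigma\in\theta^{-1}(w)$ and put $F=k_s[\sigma]$. By Lemma~\ref{everysigma} it remains to prove that $F$ is Hilbertian.

Since $k_\symm/k$ is Galois, $F$ is a Galois extension of $k_\symm$. So $J=\theta(\Gal_F)$ is a normal subgroup of $W$ containing $w$. Taking commutators with $w$ shows that $J$ meets every individual factor nontrivially. Hence $J$ contains all the factors $S$, and
\[
J=\prod_SS^{\N}\times\prod_pJ_p
\]
with each $J_p\subset P_p^{\N}$ infinite. The group $P_p^{\N}$ is locally finite, so the pro-$p$ group $J_p$ is not finitely generated. It therefore maps onto $(\Z/p\Z)^r$ for all $r$. Thus $J$ maps onto every finite product of finite simple groups, and Lemma~\ref{melnikov} applies with $M=k_\symm$.
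\end{proof}

\section{A counterexample for Hausdorff dimension}\label{S:dimension}

For $\Gamma\subset\Aut\T_\infty(d)$, let $\Gamma_n$ be its image in $\Aut\T_n(d)$. The \emph{Hausdorff dimension} of $\Gamma$ is
\[
\dim\Gamma=\liminf_{n\to\infty}r_n(\Gamma),\qquad r_n(\Gamma)=\frac{\log|\Gamma_n|}{\log|\Aut\T_n(d)|}.
\]
Put $\delta(d)=(d-1)\log2/\log(d!)$. Then $\delta(2)=1$, while $\delta(d)<1$ for $d\geqslant3$ and $\delta(d)\to0$ as $d\to\infty$.

\begin{lemma}\label{dimbound}
If $\Gamma\subset\Aut\T_\infty(d)$ has open Frattini subgroup, then $\dim\Gamma\leqslant\delta(d)$.
\end{lemma}
\begin{proof}
A nilpotent permutation group of degree $m$ has order at most $2^{m-1}$ \cite{Dixon}. Indeed, by induction we may assume that it is transitive and $m>1$. A maximal subgroup containing a point stabiliser is normal of prime index $p$ and has $p$ orbits, so the order is at most $p\cdot2^{m-p}\leqslant2^{m-1}$.

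By Lemma~\ref{serre}, $\Gamma$ has an open pronilpotent subgroup. So $\log|\Gamma_n|\leqslant d^n\log2+O(1)$, whereas $\log|\Aut\T_n(d)|=\frac{d^n-1}{d-1}\log(d!)$.
\end{proof}

Thus all images in Theorem~\ref{main} have dimension at most $\delta(d)$. For general $k$ this bound is sharp whenever $d=2^m$. Ab\'ert and Vir\'ag \cite{AV} showed that the pro-$2$ group $\Aut\T_\infty(2)$ has a finitely generated subgroup of dimension one. Acting on the levels divisible by $m$, it becomes a subgroup of $\Aut\T_\infty(2^m)$ of dimension $\delta(2^m)$, to which Theorem~\ref{optimal} applies. To exclude dimension one in degree two we must therefore choose the base field.

\begin{theorem}\label{dimension}
There is a Hilbertian algebraic extension $F$ of $k=\Qbar(t)$ such that $\dim\phi_{f,a}(\Gal_F)<1$ for every admissible pair $(f,a)$ over $F$ with $f$ a polynomial. The dimension is at most $\delta(\deg f)$. It is zero if $f$ is quadratic with an infinite critical orbit and $a$ is not periodic.
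\end{theorem}
\begin{proof}
We apply Lemma~\ref{diagonal} with $\calM$ the set of finite extensions of $k$. List the admissible pairs over $k_s$ as $(f_n,a_n)$, each occurring infinitely often. If $(f_n,a_n)$ is not defined over $M$, put $R_n(M,E)=M$. Otherwise write $\phi=\phi_{f_n,a_n}$, $d=\deg f_n$, $\Gamma=\phi(\Gal_M)$ and $N=\phi(\Gal_E)$.

By Lemmas~\ref{supplement} and~\ref{dimbound} there is a subgroup $\Delta\subset\Gamma$ with $\Delta N=\Gamma$ and $\dim\Delta\leqslant\delta(d)$. If $\Gamma$ is open in $\Aut\T_\infty(d)$, we choose $\Delta$ finite. This is possible because $N$ then contains the pointwise stabiliser of some level $j$. That stabiliser has a complement in $\Aut\T_\infty(d)$ isomorphic to $\Aut\T_j(d)$, and we let $\Delta$ be the intersection of this complement with $\Gamma$.

Choose $m\geqslant n$ with $r_m(\Delta)<\dim\Delta+1/n$. Let $U\subset\Gal_M$ be the open subgroup of elements acting on $\T_m(d)$ through $\Delta_m$, and let $R_n(M,E)$ be its fixed field. Since $\Delta N=\Gamma$, we have $U\Gal_E=\Gal_M$, so $R_n(M,E)\cap E=M$.

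Let $F$ be the resulting Hilbertian field. An admissible pair $(f,a)$ over $F$ is defined over a finite subextension $K/k$ of $F/k$, and is treated at infinitely many steps. Hence $\dim\phi_{f,a}(\Gal_F)\leqslant\delta(\deg f)$, and the dimension is zero if $H=\phi_{f,a}(\Gal_K)$ is open.

It remains to treat quadratic polynomials. After a change of variable over $K$ we may assume that $f=x^2+c$. If $a,c\in\Qbar$, then $H$ is trivial. Otherwise we are in one of the following cases.

\emph{Case 1: $a$ is periodic}, say of period $j$. For $n>j$, the kernel of $H_n\to H_{n-1}$ fixes the $2^{n-j}$ points of $f^{-(n-j)}(a)\subset f^{-n}(a)$. So it acts trivially on at least $2^{n-j-1}$ of the $2^{n-1}$ pairs of siblings on level $n$. It follows that $\dim H\leqslant1-2^{-j}$.

\emph{Case 2: $c\notin\Qbar$ and $a$ is not periodic.} By \cite[Theorem 1.1]{BDGHT}, over a function field in one variable over $\Qbar$, the polynomial $x^2+c$ with $c$ nonconstant has open arboreal image at every base point that is neither periodic nor postcritical. Admissibility says that $a$ is not postcritical, so $H$ is open.

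\emph{Case 3: $c\in\Qbar$ and $a\notin\Qbar$.} Here $H$ is open in $G=\phi_{f,a}(\Gal_{\Qbar(a)})$. The discriminant of $f^{\circ n}(x)-a$ equals $f^{\circ n}(0)-a$ up to squares in $\Qbar(a)$. If the orbit of $0$ is infinite, these elements are independent modulo squares, so $\sgn(G)=V$. The kernel of $\sgn$ is the Frattini subgroup of $\Aut\T_\infty(2)$. Hence $G=\Aut\T_\infty(2)$ and $H$ is open.

If the orbit of $0$ is finite, two of these elements coincide, so $r_j(G)<1$ for some $j$. Every vertex $b$ of the tree is transcendental over $\Qbar$, so the splitting field of $f^{\circ j}(x)-b$ over $\Qbar(b)$ has degree $|G_j|$. Therefore
\[
\log|G_{ij}|\leqslant\bigl(1+2^j+\dots+2^{(i-1)j}\bigr)\log|G_j|
\]
for all $i$. For $\Aut\T_\infty(2)$ in place of $G$ this is an equality. Thus $\dim H\leqslant\dim G\leqslant r_j(G)<1$.
\end{proof}

\end{document}
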